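\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bfe}{\mathbf e}

\title{An Elementary Proof of the Matching-Number Bound\\ for Laplacian Eigenvalue Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite simple graph $G$, let $\eps_k(G)$ be the sum of its $k$ largest
Laplacian eigenvalues minus its number of edges. Lew conjectured that
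\[
\eps_k(G)\le k\nu(G)\qquad(1\le k\le n(G)-2),
\]
where $\nu(G)$ is the matching number and $n(G)$ counts the non-isolated
vertices. Huang and Qin proved this and found the extremal graphs, and Lu and
Yang independently deduced the inequality from Brouwer's bound. Both proofs
depend on the Grone--Merris--Bai theorem and on Edmonds' odd set cover theorem.
We give a short proof of the inequality and of all its equality cases that needs
only elementary linear algebra and an augmenting path of length three. The main
step is to complete a square for one star and sum over stars that cover every
edge twice. The classification for $k\ge n(G)-1$ follows as well.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Throughout, $G=(V,E)$ is a finite simple graph with $e(G)$ edges and maximum
degree $\Delta=\Delta(G)$. Denote its Laplacian matrix by $L(G)$ and the
eigenvalues of this matrix by $\lambda_1\ge\cdots\ge\lambda_{|V|}=0$. We study
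the quantities
\[
\eps_k(G)=\sum_{j=1}^{\min\{k,|V|\}}\lambda_j-e(G)\qquad(k\ge0).
\]
Thus $\eps_0(G)=-e(G)$, and $\eps_k(G)\le e(G)$ for all $k$ because
$\tr L(G)=2e(G)$. Removing the isolated vertices of $G$ leaves a graph $G^+$
with the same values of $\eps_k$. We write $n=n(G)$ for the order of $G^+$ and
$\nu=\nu(G)$ for its matching number.

The best-known estimate for these quantities is $\eps_k(G)\le\binom{k+1}{2}$,
conjectured by Brouwer \cite{BrouwerHaemers}. Kothari and Tudose \cite{KT}
derived it from the Grone--Merris--Bai theorem \cite{Bai}, and showed that it
implies that theorem in turn. Another line of work seeks bounds that are linear
in $k$. Das, Mojallal, and Gutman \cite{DMG} obtained $\eps_k(G)\le k\tau(G)$
for the vertex-cover number $\tau(G)$. Lew \cite{LewPartition} obtained
$\eps_k(G)\le k\nu+\lfloor k/2\rfloor$ and conjectured that $k\nu$ alone
suffices when $k\le n-2$.

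Huang and Qin \cite{HQ} settled the conjecture and described the extremal
graphs. To state their theorem, put
\[
F_{k,s}=K_1\vee(K_k\sqcup\overline{K_s})\quad(k,s\ge1),
\qquad
D_{N,t}=K_N-E(K_{1,t})\quad(1\le t\le N-1),
\]
where $\vee$ is the join and $\sqcup$ is the disjoint union.

\begin{theorem}[{\cite[Theorem~1.1]{HQ}}]\label{thm:main}
Every graph $G$ satisfies $\eps_k(G)\le k\nu$ for $1\le k\le n-2$. The bound is
attained exactly in the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G^+\cong K_{1,n-1}$;
\item $k$ is odd and $G^+\cong F_{k,n-k-1}$;
\item $n$ is odd, $k=n-2$, and $G^+\cong D_{n,t}$ for some $1\le t\le n-2$.
\end{enumerate}
\end{theorem}

The proof in \cite{HQ} starts from Edmonds' odd set cover theorem
\cite{Edmonds}. It bounds the odd sets by Lew's inequality $\eps_k\le k^2$
\cite{LewDegree}, which rests on Bai's theorem. An odd set of size $k+1$ is
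treated through the characteristic polynomials of several block matrices, and
the equality analysis also invokes Brouwer's bound. Lu and Yang \cite{LY}
independently gave a much shorter derivation of the inequality, without the
classification of equality. They quote Brouwer's bound for $k\le2\nu-1$, where
it implies the claim at once, and use Edmonds' theorem for $k\ge2\nu$.

In this paper we prove all of Theorem~\ref{thm:main} without any of these
results. Let $P$ project onto the top $k$ eigenvectors of $L(G)$, so that
$\eps_k(G)$ becomes a sum of edge weights determined by $P$. Completing a square
shows that the weight of a star is at most the sum of $P_{yy}$ over its
vertices. Adding this over the stars at all vertices gives
\begin{equation}\label{eq:degree}
\eps_k(G)\le \frac{k(\Delta+1)}2 .
\end{equation}
The theorem then follows by deleting vertices of large degree. When
$n\le2\nu+1$, only dominating vertices are an obstacle to \eqref{eq:degree}, and
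their effect on the spectrum is explicit. When $n\ge2\nu+2$, deleting a vertex
of degree at least $2\nu$ lowers the matching number.

Several ingredients come from earlier work. The edge weights are those of
Kothari and Tudose \cite{KT}. Splitting off the star at a vertex, at a cost of
at most $k$, is the argument of \cite{DMG,LewPartition}. A star estimate that
depends on the projection already appears, in a different form, in
\cite[Section~4]{HQ}. Inequality \eqref{eq:degree} is modeled on Lew's bound
$\eps_k(G)\le\lfloor kn'/2\rfloor$ \cite[Section~4]{LewPartition}, where $n'$ is
the largest order of a component. What we add is the identity in
Lemma~\ref{lem:star}, its use with double covers by stars, and the two
inductions built on it.

For $k\ge n-1$ one has $\eps_k(G)=e(G)$. Huang and Qin classified this endpoint
range by a separate argument, using the Erd\H{o}s--Gallai theorem and the
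Tutte--Berge formula. Here their result is a by-product of the second induction.

\begin{theorem}[{\cite[Theorem~1.2]{HQ}}]\label{thm:endpoint}
Suppose that $G$ has an edge. Below, $r\ge1$ and $F\subseteq E(K_{2r+1})$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $k\ge n$ we have $\eps_k(G)\le k\nu$, with equality exactly when $k=n$
and $G^+\cong K_{2r+1}$.
\item We have $\eps_{n-1}(G)>(n-1)\nu$ exactly when $G^+\cong K_{2r+1}-F$ with
$|F|<r$.
\item We have $\eps_{n-1}(G)=(n-1)\nu$ exactly when $G^+$ is a star, $K_{2r}$, or
$K_{2r+1}-F$ with $|F|=r$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:preliminaries} fixes notation and proves three standard facts.
Section~\ref{sec:stars} contains the star estimates and the bound needed for
$n\le2\nu+1$, and Section~\ref{sec:deficient} treats $n\ge2\nu+2$. The two
theorems are deduced in Section~\ref{sec:proof-main}.

\section{Preliminaries}\label{sec:preliminaries}

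We write $\bfe_v$ for the standard basis vectors of $\R^V$ and $\one_X$ for the
indicator vector of $X\subseteq V$. Vectors and Laplacians belonging to
subgraphs of $G$ are extended to $V$ by zeros. Given an orthogonal projection
$P$ on $\R^V$, a subgraph $H$ of $G$, and a set $X\subseteq V$, put
\begin{equation}\label{eq:weight}
w(H)=\tr(PL(H))-e(H)=\sum_{xy\in E(H)}(P_{xx}+P_{yy}-2P_{xy}-1),
\qquad
p(X)=\sum_{y\in X}P_{yy}.
\end{equation}
Note that $w$ is additive over edges and that $P_{yy}=\|P\bfe_y\|^2\ge0$. For
$0\le k\le|V|$, a \emph{top-$k$ projection} of $G$ is the orthogonal projection
onto the span of orthonormal eigenvectors for $\lambda_1,\ldots,\lambda_k$. It
satisfies
\[
w(G)=\eps_k(G),\qquad p(V)=k.
\]

A vertex is \emph{dominating} if it is adjacent to all other vertices. The first
lemma is a special case of the known spectrum of a join; see \cite{Merris}.

\begin{lemma}\label{lem:cone}
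If $v$ is a dominating vertex of $G$ and $1\le k\le|V|-1$, then
$\eps_k(G)=k+\eps_{k-1}(G-v)$.
\end{lemma}

\begin{proof}
Put $N=|V|$. Let $\mu_1\ge\cdots\ge\mu_{N-2}$ be the eigenvalues of $L(G-v)$ on
the vectors in $\R^{V\setminus\{v\}}$ with coordinate sum zero. They are at most
$N-1$, since $L(K_{N-1})-L(G-v)$ is positive semidefinite. The corresponding
eigenvectors are eigenvectors of $L(G)$ with eigenvalues $\mu_i+1$. The two
remaining eigenvectors $N\bfe_v-\one_V$ and $\one_V$ have eigenvalues $N$ and
$0$. So the $k$ largest eigenvalues of $L(G)$ are
$N,\mu_1+1,\ldots,\mu_{k-1}+1$. Subtract $e(G)=e(G-v)+N-1$ from their sum.
\end{proof}

The next lemma is a form of Ky Fan's maximum principle \cite{Fan}, with the
usual proof.

\begin{lemma}\label{lem:fan}
Let $H$ be a subgraph of $G$ with $m\ge1$ vertices, and let $\theta\ge0$. If
$\eps_j(H)\le j\theta$ for $1\le j\le m-1$, then $w(H)\le\theta\,p(V(H))$ for
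every orthogonal projection $P$ on $\R^V$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_m$ be an orthonormal basis of $\R^{V(H)}$ with
$L(H)z_i=\mu_iz_i$ and $\mu_1\ge\cdots\ge\mu_m=0$. The numbers
$c_i=\|Pz_i\|^2$ lie in $[0,1]$ and add up to $p(V(H))$. If exactly $j$ of the
$\mu_i$ exceed $\theta$, then $0\le j\le m-1$ and
\[
w(H)-\theta\,p(V(H))=\sum_{i=1}^m c_i(\mu_i-\theta)-e(H)
\le\eps_j(H)-j\theta\le0.\qedhere
\]
\end{proof}

The only fact we need about matchings is a standard augmenting-path observation.

\begin{lemma}\label{lem:matching}
Suppose that $G$ has no isolated vertices and $n\ge2\nu+2$. If
$\deg v\ge2\nu$, then $\nu(G-v)=\nu-1$.
\end{lemma}

\begin{proof}
Otherwise some maximum matching $M$ of $G$ misses $v$. Every neighbor of an
unmatched vertex is matched, so $v$ is adjacent to all $2\nu$ matched vertices.
Choose an unmatched vertex $u\ne v$ and a neighbor $x$ of $u$, and let
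$xx'\in M$. Replacing $xx'$ by $ux$ and $x'v$ enlarges $M$, a contradiction.
\end{proof}

\section{Star Estimates and the Order Bound}\label{sec:stars}

A \emph{star in $G$} is a subgraph consisting of a specified center and some of
the edges at that center, possibly none. We write $T_v$ for the star with center
$v$ that contains every edge at $v$.

\begin{lemma}\label{lem:star}
Let $T$ be a star in $G$ with center $v$ and $d$ edges. For every orthogonal
projection $P$ on $\R^V$,
\begin{equation}\label{eq:star}
w(T)=p(V(T))-(d+1)\Bigl\|(I-P)\bfe_v-\frac{\one_{V(T)}}{d+1}\Bigr\|^2
\le p(V(T)).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=V(T)\setminus\{v\}$ and $\sigma=\sum_{y\in Y}P_{vy}$. By
\eqref{eq:weight},
\[
w(T)=p(Y)-d(1-P_{vv})-2\sigma .
\]
Since $\|(I-P)\bfe_v\|^2=1-P_{vv}$, we also have
\begin{align*}
(d+1)\Bigl\|(I-P)\bfe_v-\frac{\one_{V(T)}}{d+1}\Bigr\|^2
&=(d+1)(1-P_{vv})-2(1-P_{vv}-\sigma)+1\\
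&=P_{vv}+d(1-P_{vv})+2\sigma .
\end{align*}
Add the two equations.
\end{proof}

Call $T$ \emph{tight} if $w(T)=p(V(T))$, that is, if
$P\bfe_v=\bfe_v-\one_{V(T)}/(d+1)$. When $d\ge1$, this gives $P_{vy}\ne0$, and
hence $P\bfe_y\ne0$, for every $y\in V(T)$. Therefore
\begin{equation}\label{eq:positive}
P_{yy}>0\quad\text{at every vertex $y$ of a tight star with at least one edge.}
\end{equation}

\begin{lemma}\label{lem:cover}
Let $\mathcal T$ be a family of stars in $G$ such that each edge lies in exactly
two members and each vertex lies in at most $\ell$ members. Then
$\eps_k(G)\le k\ell/2$ for $0\le k\le|V|$. If equality holds and $P$ is a
top-$k$ projection, then every member is tight and every non-isolated vertex
lies in exactly $\ell$ members.
\end{lemma}

\begin{proof}
Let $\ell_y$ be the number of members containing $y$. By Lemma~\ref{lem:star},
\[
2\eps_k(G)=\sum_{T\in\mathcal T}w(T)\le\sum_{T\in\mathcal T}p(V(T))
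=\sum_{y\in V}\ell_yP_{yy}\le k\ell .
\]
Equality makes every member tight. Then $P_{yy}>0$ for each non-isolated $y$ by
\eqref{eq:positive}, which forces $\ell_y=\ell$.
\end{proof}

\begin{lemma}\label{lem:degree}
For $0\le k\le|V|$ we have $\eps_k(G)\le k(\Delta+1)/2$. If equality holds, then
every component of $G^+$ is $K_{\Delta+1}$ and $k=2e(G)/(\Delta+1)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} to the stars $T_v$, $v\in V$, noting that $y$ lies
in $\deg y+1$ of them. In the case of equality, $G^+$ is $\Delta$-regular and
all $T_v$ are tight. This says that $(\Delta+1)P\bfe_v=L(G)\bfe_v$ for every $v$,
with both sides zero if $v$ is isolated. Hence $L(G)=(\Delta+1)P$, and taking
traces gives the value of $k$. Moreover $L(G)^2=(\Delta+1)L(G)$. For distinct
non-adjacent $x,y$, the $(x,y)$ entry of this equation says that $x$ and $y$
have no common neighbor. So every component is complete.
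\end{proof}

Peeling off dominating vertices now gives a bound in terms of the order alone.

\begin{theorem}\label{thm:order}
Let $G$ have $N$ vertices, some of which may be isolated, and let
$1\le k\le N-2$. Then $\eps_k(G)\le k(N-1)/2$, with equality if and only if
$k=N-2$ and $G\cong D_{N,t}$ for some $1\le t\le N-1$.
\end{theorem}

\begin{proof}
We use induction on $N$. If $G$ has no dominating vertex, then $\Delta\le N-2$
and Lemma~\ref{lem:degree} gives the bound. Equality forces $\Delta=N-2\ge1$ and
makes $G^+$ a disjoint union of copies of $K_{N-1}$. Only one copy fits, so
$G\cong K_{N-1}\sqcup K_1=D_{N,N-1}$ and $k=N-2$. Conversely,
$\eps_{N-2}(D_{N,N-1})=\binom{N-1}2$ attains the bound.

Now let $v$ be a dominating vertex. We have
$\eps_{k-1}(G-v)\le(k-1)(N-2)/2$, by induction if $k\ge2$ and because
$\eps_0\le0$ if $k=1$. Lemma~\ref{lem:cone} yields
\begin{equation}\label{eq:order-step}
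\eps_k(G)\le k+\frac{(k-1)(N-2)}2=\frac{k(N-1)}2-\frac{N-2-k}2\le\frac{k(N-1)}2 .
\end{equation}
Equality holds throughout exactly when $k=N-2$ and $G-v\cong D_{N-1,t}$ for some
$1\le t\le N-2$. For $k\ge2$ this is the induction hypothesis, and for $k=1$ it
holds because $D_{2,1}$ is the edgeless graph on two vertices. Finally,
$G-v\cong D_{N-1,t}$ is equivalent to $G\cong D_{N,t}$.
\end{proof}

\section{Graphs with at Least Two Unmatched Vertices}\label{sec:deficient}

When $n\ge2\nu+2$, the matching bound remains true at $k=n-1$. Including this
value makes the statement suitable for induction.

\begin{theorem}\label{thm:deficient}
Suppose that $G$ has no isolated vertices and $n\ge2\nu+2$. Then
$\eps_k(G)\le k\nu$ for $1\le k\le n-1$. If equality holds, then either $G$ is a
star, or $k=2\nu-1$ and $G\cong F_{k,n-k-1}$.
\end{theorem}

\begin{proof}
We use induction on $n$. Let $v$ be a vertex of maximum degree, let
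$H=(G-v)^+$, and put $m=|V(H)|$. Let $Y$ be the set of isolated vertices of
$G-v$. Each of them has $v$ as its only neighbor in $G$.

\medskip
\noindent\textbf{Case 1: $\Delta<2\nu$.}
Lemma~\ref{lem:degree} gives $\eps_k(G)\le k\nu$. Equality would make $G$ a
disjoint union of copies of $K_{2\nu}$. The matching number allows only one
copy, contrary to $n\ge2\nu+2$.

\medskip
\noindent\textbf{Case 2: $\Delta\ge2\nu$ and $m\ge2\nu$.}
By Lemma~\ref{lem:matching}, $\nu(H)=\nu-1$, and this is positive because $H$
has an edge. Since $m\ge2\nu(H)+2$, the induction hypothesis applies to $H$, so
we may use Lemma~\ref{lem:fan} with $\theta=\nu-1$. For a top-$k$ projection $P$
of $G$, Lemmas~\ref{lem:star} and~\ref{lem:fan} give
\[
\eps_k(G)=w(T_v)+w(H)\le p(V(T_v))+(\nu-1)\,p(V(H))
\le k+(\nu-1)(k-P_{vv})\le k\nu .
\]
Equality would require both that $T_v$ is tight and that $P_{vv}=0$, which
\eqref{eq:positive} forbids.

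\medskip
\noindent\textbf{Case 3: $m<2\nu$ and $v$ is not dominating.}
Here $Y\ne\varnothing$, as $|Y|=n-1-m$. Also $v$ has a non-neighbor in $H$, so
$2\le m<2\nu$ and $\nu\ge2$. Take the stars $T_x$ for $x\in V(H)\cup\{v\}$,
together with the star that joins $v$ to $Y$. Every edge lies in exactly two of
them. A vertex of $H$ lies in at most $m+1\le2\nu$ of them. The same holds for
$v$, which is the center of two stars and has at most $m-1$ neighbors in $H$. A
vertex of $Y$ lies in only $2<2\nu$ stars. Lemma~\ref{lem:cover} with
$\ell=2\nu$ therefore gives $\eps_k(G)<k\nu$.

\medskip
\noindent\textbf{Case 4: $m<2\nu$ and $v$ is dominating.}
By Lemma~\ref{lem:cone}, we must compare $\eps_{k-1}(G-v)$ with $k(\nu-1)$. If
$k<2\nu-1$, then Lemma~\ref{lem:degree} and $\Delta(G-v)\le2\nu-2$ give
\[
\eps_{k-1}(G-v)\le\frac{(k-1)(2\nu-1)}2=k(\nu-1)-\frac{2\nu-1-k}2<k(\nu-1).
\]
If $k\ge2\nu-1$, then
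\[
\eps_{k-1}(G-v)\le e(H)\le(2\nu-1)(\nu-1)\le k(\nu-1).
\]
Suppose that equality holds throughout. If $\nu=1$, then $H$ is empty and $G$ is
a star. If $\nu\ge2$, then $k=2\nu-1$ and $H\cong K_k$, so
$G\cong F_{k,n-k-1}$.
\end{proof}

\section{Proof of the main results}\label{sec:proof-main}

In both proofs we may assume that $G=G^+$.

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:main}}}]
If $n\ge2\nu+2$, Theorem~\ref{thm:deficient} gives the inequality and confines
equality to (i) and (ii). If $n\le2\nu+1$, Theorem~\ref{thm:order} gives
\[
\eps_k(G)\le\frac{k(n-1)}2\le k\nu .
\]
Here equality forces $n=2\nu+1$, $k=n-2$, and $G\cong D_{n,t}$. Since $G$ has no
isolated vertex, $t\le n-2$, and we are in case (iii).

It remains to see that the listed graphs attain the bound. In (i), $\nu=1$ and
Lemma~\ref{lem:cone} gives $\eps_k(G)=k$. In (ii), $G$ contains $K_{k+1}$, and
deleting a dominating vertex leaves a graph with matching number $(k-1)/2$.
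Hence $\nu=(k+1)/2$, and Lemma~\ref{lem:cone} gives
\[
\eps_k(G)=k+\eps_{k-1}(K_k)=k+\binom k2=k\nu .
\]
In (iii), $G$ contains $K_{n-1}$, so $\nu=(n-1)/2$ and Theorem~\ref{thm:order}
gives equality.
\end{proof}

\begin{remark}
The restriction $k\le n-2$ is needed only for the last inequality in
\eqref{eq:order-step}. This is why all the failures in
Theorem~\ref{thm:endpoint} have $n=2\nu+1$.
\end{remark}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:endpoint}}}]
For $k\ge n-1$ we have $\eps_k(G)=e(G)$. There are three possibilities.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n\ge2\nu+2$, then Theorem~\ref{thm:deficient} with $k=n-1\ne2\nu-1$
gives $e(G)\le(n-1)\nu$, with equality only for stars.
\item If $n=2\nu$, then $e(G)\le\binom n2=(n-1)\nu$, with equality only for
$K_n$.
\item If $n=2\nu+1$, then $G=K_n-F$ for some edge set $F$, and
$e(G)=n\nu-|F|$.
\end{enumerate}
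These give the inequality in (i) and show that each condition listed in
(i)--(iii) is necessary. Conversely, stars and the graphs $K_{2r}$ satisfy
$e(G)=(n-1)\nu$. If $G=K_{2r+1}-F$ with $|F|\le r$, then $e(G)\ge2r^2$. Were
$\nu<r$, case (a) would give $e(G)\le2r(r-1)$. Hence $\nu=r$, and the formula in
(c) yields the remaining assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bai}
H.~Bai, The Grone--Merris conjecture,
\emph{Trans. Amer. Math. Soc.} 363 (2011), 4463--4474.

\bibitem{BrouwerHaemers}
A.~E. Brouwer and W.~H. Haemers, \emph{Spectra of Graphs},
Springer, New York, 2012.

\bibitem{DMG}
K.~Ch. Das, S.~A. Mojallal, and I.~Gutman, On Laplacian energy in terms of graph
invariants, \emph{Appl. Math. Comput.} 268 (2015), 83--92.

\bibitem{Edmonds}
J.~Edmonds, Paths, trees, and flowers,
\emph{Canad. J. Math.} 17 (1965), 449--467.

\bibitem{Fan}
K.~Fan, On a theorem of Weyl concerning eigenvalues of linear transformations~I,
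\emph{Proc. Nat. Acad. Sci. U.S.A.} 35 (1949), 652--655.

\bibitem{HQ}
J.~Huang and C.~Qin, A matching-number refinement of Brouwer's Laplacian
eigenvalue inequality, arXiv:2607.07118, 2026.

\bibitem{KT}
P.~K. Kothari and S.~Tudose, On Brouwer's Laplacian conjecture,
arXiv:2606.12197, 2026.

\bibitem{LewPartition}
A.~Lew, Partition density, star arboricity, and sums of Laplacian eigenvalues of
graphs, \emph{J. Combin. Theory Ser. B} 179 (2026), 71--89; arXiv:2410.04563.

\bibitem{LewDegree}
A.~Lew, Sums of Laplacian eigenvalues and sums of degrees,
arXiv:2508.04209, 2025.

\bibitem{LY}
J.~Lu and J.~Yang, Proofs of two conjectures on generalizations of Brouwer's
Laplacian conjecture, arXiv:2607.08452, 2026.

\bibitem{Merris}
R.~Merris, Laplacian graph eigenvectors,
\emph{Linear Algebra Appl.} 278 (1998), 221--236.

\end{thebibliography}

\end{document}
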